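\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ini}{\operatorname{in}}

\title{Generalized Einstein Kernels in Dimension Three\\
and K\"ahler--Einstein Rigidity beyond the Toric Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

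\begin{document}
\maketitle

\begin{abstract}
A compact K\"ahler--Einstein manifold that is holomorphically and isometrically immersed in a projective space is conjectured to be homogeneous. Huang proved this for toric manifolds and Lee for threefolds. We prove it, in every dimension, for manifolds with a torus action such that no plane contains more than three of the isotropy weights at a fixed point. This covers all actions of complexity one, and it allows tori of dimension about $\sqrt{2n}$ on an $n$-fold. In complexity at most one, the solutions are the products of projective spaces with at most one further factor, which is $Q^3$, $Q^4$ or the flag threefold. The same list holds for germs with $n-1$ commuting holomorphic Killing fields. The main step is a classification, in dimension at most three and without the Einstein equation, of the immersions whose polarized metric is nondegenerate wherever it is defined. We obtain homogeneity by combining it with Jiang and Li's recent solution of the Campana--Peternell conjecture.
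\end{abstract}

\section{Introduction}

Let $\varphi=[s_0:\dots:s_N]\colon X\to\PP^N$ be a holomorphic immersion of a compact connected complex manifold of dimension $n$, and put $\omega=\varphi^*\omega_{\FS}$. The homogeneity conjecture \cite[Conjecture~4.3.3]{LZ18} predicts that
\begin{equation}
 \Ric(\omega)=\lambda\omega
 \label{eq:KE}
\end{equation}
can hold only if $X$ is a flag manifold and $\omega$ is an invariant metric.

The conjecture is classical in codimension at most two \cite{Che67,Tsu86} and for complete intersections \cite{Han75}. Caib\u{a}r and Loi proved it for surfaces \cite{CL26}, and Lee proved it for threefolds \cite{Lee26}. After work of Manno--Salis \cite{MS26} and Di Scala--Sombra \cite{DS25}, Huang proved it for all toric manifolds \cite{Hua26}. His argument examines the two-dimensional faces of the moment polytope, and he asks what can replace it when the symmetry group is smaller.

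We give such a replacement. Faces are replaced by the fixed loci of subtori of codimension two. These loci need not be toric and are not known in advance to be Einstein, so neither Huang's theorem nor Lee's applies to them. Theorem~\ref{thm:A} classifies them when their dimension is at most three, and Theorem~\ref{thm:B} deduces rigidity in all dimensions. We do not settle the conjecture without symmetry assumptions.

\subsection{Generalized Einstein kernels in dimension three}

Let $Y=\overline X$ be the conjugate manifold. On $X\times Y$ consider
\[
 P(x,y)=\sum_j s_j(x)\,\bar s_j(y),\qquad
 \Omega=\partial_x\partial_y\log P .
\]
We call $P$ the \emph{kernel} and its divisor $D$ the \emph{polar divisor}. The tensor $\Omega$ is the meromorphic extension of the metric from the diagonal. We say that $\varphi$ satisfies the \emph{generalized Einstein condition} (GEC) if $\det\Omega$ has no zero outside $D$.

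For a monomial immersion, $P(x,y)=p(x_1y_1,\dots,x_ny_n)$ with $p$ a Laurent polynomial. On the open orbits our condition then becomes the divisibility condition of the same name introduced by Di Scala and Sombra \cite{DS25}. In general, GEC follows from \eqref{eq:KE} and passes to fixed loci of holomorphic isometries (Proposition~\ref{prop:basic}).

\begin{mainthm}[Classification in dimension at most three]
\label{thm:A}
Suppose that $n\le3$, that $b_1(X)=0$, and that $\varphi$ satisfies GEC. Then $T_X$ is globally generated. Hence $X$ is biholomorphic to a flag manifold.
\end{mainthm}

No group action is assumed here. The proof compares the pole orders $a_i$ of $\det\Omega$ along the components $D_i$ of $D$ with the canonical class. GEC gives
\[
 -K_X=\sum_i a_iH_i ,
\]
where the $H_i$ are globally generated line bundles. For an Einstein metric every $a_i$ is positive, but under GEC alone they have no evident sign.

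Two arguments overcome this. First, $D$ misses the diagonal. By a comparison of Chern classes, this forces every component with an unexpectedly small pole order to be pulled back by a fibration (Section~\ref{sec:poles}). Second, a weighted expansion at certain points of such a component gives a local inequality. Averaged over a fibre, it forces the pole order to equal two (Section~\ref{sec:curves}).

\subsection{K\"ahler--Einstein rigidity under smaller tori}

In the next statement the metric is not assumed to be invariant under the torus. Isotropy weights are counted with multiplicity, zero weights included. An immersion is \emph{full} if its image lies in no hyperplane.

\begin{mainthm}[Rigidity with at most three weights in each plane]
\label{thm:B}
Let $\varphi\colon X\to\PP^N$ be a full immersion satisfying \eqref{eq:KE}. Let a compact torus $T$ of dimension at least two act effectively and holomorphically on $X$. Suppose that, at each fixed point, every two-dimensional subspace of $\operatorname{Lie}(T)^*$ contains at most three isotropy weights. Then $X$ is a flag manifold and $\omega$ is homogeneous. Up to a unitary transformation, $\varphi$ is the embedding by the complete linear system of $\varphi^*\OO(1)$ with an invariant inner product.
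\end{mainthm}

The maximal torus satisfies this hypothesis on every flag manifold of type $A$, $D$ or $E$ and on every Hermitian symmetric space of compact type. For complete flags of type $A$ its dimension is about $\sqrt{2n}$. The hypothesis is automatic when the complexity $n-\dim T$ is at most one. Write $Q^k$ for the smooth $k$-dimensional quadric and $\Fl_3$ for the manifold of complete flags in $\C^3$.

\begin{maincor}[Complexity one]
\label{cor:C}
Let $X$ be a compact connected complex $n$-fold with an effective holomorphic action of a compact torus of dimension at least $n-1$. Then $X$ carries a projectively induced K\"ahler--Einstein metric if and only if
\begin{equation}
 X\simeq X_0\times\PP^{d_1}\times\dots\times\PP^{d_k},
 \qquad X_0\in\{\mathrm{point},\,Q^3,\,Q^4,\,\Fl_3\},\quad k\ge0 .
 \label{eq:list}
\end{equation}
Every such metric is homogeneous.
\end{maincor}

With the continuation theorem of Salis \cite{Sal26}, which builds on Hulin's \cite{Hul96}, this becomes a local statement. It assumes neither a fixed point nor a sign for $\lambda$.

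\begin{maincor}[Local classification]
\label{cor:D}
Consider a germ of a K\"ahler--Einstein manifold of dimension $n\ge2$ with a K\"ahler immersion into some $\PP^N$. Suppose that it has $n-1$ linearly independent commuting real holomorphic Killing fields. Then it is holomorphically isometric to a germ of a homogeneous K\"ahler--Einstein metric on one of the manifolds \eqref{eq:list}.
\end{maincor}

\subsection{Organization}

Section~\ref{sec:GEC} sets up GEC and its heredity. Sections~\ref{sec:poles}--\ref{sec:classification} prove Theorem~\ref{thm:A}. Section~\ref{sec:global} proves Theorem~\ref{thm:B}, and Section~\ref{sec:one} proves the two corollaries. These two sections use the earlier ones only through Theorem~\ref{thm:A} and Proposition~\ref{prop:basic}. Section~\ref{sec:scope} discusses related work and what remains open.

\section{The polarized metric and GEC}
\label{sec:GEC}

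Put $L=\varphi^*\OO(1)$. It is ample, so $X$ is projective, and $P$ is a section of $L\boxtimes\overline L$. We always trivialize such product bundles by products of frames on the two factors. The operator $\partial_x\partial_y\log$ is then independent of the frames, and $\Omega$ is a meromorphic section of $T_X^*\boxtimes T_Y^*$. On the diagonal
\[
 \Delta=\{(x,\bar x):x\in X\},
\]
the kernel is positive and $\Omega$ is the metric.

A prime divisor in a product of two projective varieties is \emph{horizontal} if it dominates both factors. A prime divisor in $X\times Y$ that misses $\Delta$ is horizontal, because it contains no fibre of either projection. If $f$ is a local equation of a horizontal divisor, then $d_xf$ and $d_yf$ are both nonzero at a general point of that divisor. We will use the following consequence repeatedly:
\begin{equation}
 \text{$\partial_x\partial_y\log g$ has a double pole along every horizontal component of $\operatorname{div}g$.}
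 \label{eq:double}
\end{equation}

\begin{proposition}[Basic properties]
\label{prop:basic}
\leavevmode
\begin{enumerate}
\item The Einstein equation implies GEC.
\item Suppose that $\varphi$ satisfies GEC, and let $W$ be a positive-dimensional component of the fixed locus of a compact group $S$ of holomorphic isometries. Then $\varphi|_W$ satisfies GEC.
\item A curve satisfying GEC is isomorphic to $\PP^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Equation \eqref{eq:KE} says that $\partial_x\partial_y\log\det\Omega=-\lambda\Omega$ on $\Delta$. Since $\Delta$ is maximally totally real, this identity holds on $X\times Y$. A component of the zero divisor of $\det\Omega$ misses $\Delta$, so it is horizontal. By \eqref{eq:double} it is a pole of $\Omega$, and therefore lies in $D$.

(2) By the same identity principle, $\Omega$ is invariant under the diagonal action of $S$. Along $W\times\overline W$, split $T_X$ and $T_Y$ into their $S$-fixed parts and the invariant complements. The fixed parts are $T_W$ and $T_{\overline W}$, and invariance makes $\Omega$ block diagonal. Both blocks are holomorphic off $D$, so both are invertible there. The first block is the polarized metric of $W$.

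(3) For general $y$, the restriction of $\Omega$ to $X\times\{y\}$ is a meromorphic one-form with at least one pole and no zero. Hence $\deg K_X<0$.
\end{proof}

From here to the end of Section~\ref{sec:classification}, we assume that $b_1(X)=0$ and that GEC holds. Write $D=\sum_i m_iD_i$ with $D_i$ prime. Line bundles on $X$ are determined by their Chern classes, and $\Pic(X\times Y)=\Pic X\times\Pic Y$. Since $D_i$ misses $\Delta$, the bundle $\OO(D_i)$ is topologically trivial on $\Delta$. Thus
\[
 \OO(D_i)=H_i\boxtimes\overline H_i,\qquad
 P=\prod_iP_i^{m_i},\qquad L=\sum_i m_iH_i ,
\]
where $P_i$ is an equation of $D_i$.

The sections $P_i(\cdot,y)$ generate $H_i$. Let $\pi_i\colon X\to X_i$ be the associated morphism with connected fibres onto a normal variety, and put $n_i=\dim X_i$. The bundle $H_i$ is the pullback of an ample bundle on $X_i$, and $P_i$ is pulled back from $X_i\times\overline X_i$.

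Let $a_i\in\mathbb Z$ be the pole order of $\det\Omega$ along $D_i$. By GEC, $\operatorname{div}\det\Omega=-\sum a_iD_i$. Restricting to $X\times\{y\}$ gives
\begin{equation}
 \boxed{-K_X=\sum_i a_iH_i .}
 \label{eq:canonical}
\end{equation}
In particular, let $F$ be a component of a general fibre of a morphism from $X$, and suppose that $F$ is a curve. Adjunction gives
\begin{equation}
 \sum_i a_i\,H_i\cdot F=2-2g(F)\le2 .
 \label{eq:adjunction}
\end{equation}

\section{Pole orders along polar components}
\label{sec:poles}

To use \eqref{eq:adjunction} we need lower bounds for the $a_i$. We first express the expected pole order through a Levi form. We then determine which components can fall short of it.

\subsection{The Levi form and the leaf function}

In this subsection only, $X$ and $Y$ are arbitrary smooth projective $n$-folds and $P$ is any nonzero section of a product line bundle. Let $Z$ be a horizontal component of $\operatorname{div}P$, of multiplicity $m$, with local equation $f$.

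The \emph{Levi form} $\ell$ is the pairing $\partial_x\partial_yf$ on $\ker d_xf\times\ker d_yf$. Let $r$ be its rank at a general point of $Z$. Its two kernels $N_X$ and $N_Y$ have dimension $\kappa=n-1-r$.

We recall the complexified Levi foliation; compare \cite{Fre74}. Put $\theta=d_xf|_Z$. On $\ker\theta$, the form $d\theta$ is, up to sign, the antisymmetrization of $\ell$. So $N_X\oplus N_Y$ is the Cauchy characteristic distribution of $\ker\theta$. It is integrable, and $\ker\theta$ descends to a contact structure on the local leaf space, which has dimension $2r+1$.

Both projections have constant rank $\kappa$ on a leaf. Hence a general leaf is open in a product $A\times B\subset Z$ with $\dim A=\dim B=\kappa$. Here $A$ is the closure of a component of a fibre of the rational map $x\mapsto[d_yf(x,y)]$ on the slice $Z_y$, and similarly for $B$. Thus $A$ and $B$ are projective varieties, and we also call $A\times B$ a leaf. On it, the direction of $d_xf$ depends only on the point of $A$, and the direction of $d_yf$ depends only on the point of $B$.

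Choose rational frames, and a rational vector field $w$ on $X$, that are regular at a general point of the leaf and satisfy $wf\ne0$ there. The \emph{leaf function} is the rational function
\[
 k=(w^mP)|_{A\times B}.
\]
Other choices multiply $k$ by a function on $A$ and a function on $B$. If locally $P=f^mP'$, then
\begin{equation}
 k=m!\,(wf)^mP'|_{A\times B}.
 \label{eq:leaf}
\end{equation}
In particular, $k$ has no horizontal poles.

\begin{definition}
The component $Z$ is \emph{regular} if $\kappa=0$, or if the mixed Hessian of $\log k$ on a general leaf is generically invertible. Otherwise $Z$ is \emph{irregular}.
\end{definition}

When $\kappa=1$, \eqref{eq:double} shows that $Z$ is regular as soon as $k$ has a horizontal zero.

\begin{lemma}[Pole order]
\label{lem:pole}
The pole order of $\det\partial_x\partial_y\log P$ along $Z$ is at most $r+2$, with equality if and only if $Z$ is regular. In that case $(\partial_x\partial_y\log P)^{-1}$ is holomorphic at a general point of $Z$.
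\end{lemma}

\begin{proof}
Near a general point of $Z$, choose $f$ with $f^m=P$. The bordered matrix
\[
 \mathsf M=\begin{pmatrix}f&f_y\\ f_x&f_{xy}\end{pmatrix}
\]
has size $n+1$, and its rank on $Z$ is $r+2$. So $f^\kappa$ divides $\det\mathsf M$, and
\[
 G=f^{r+2}\det\partial_x\partial_y\log f=f^{-\kappa}\det\mathsf M
\]
is holomorphic. The $n\times n$ minors of $\mathsf M$ vanish to order at least $\kappa-1$ along $Z$. Hence $f\mathsf M^{-1}$ is holomorphic wherever $G\ne0$. Its lower right block is $(\partial_x\partial_y\log f)^{-1}$. It remains to compute $G$ on a leaf.

Choose coordinates $(u,x',z)$ on $X$, in blocks of sizes $1,r,\kappa$, such that $A=\{u=x'=0\}$ and $du$ is proportional to $d_xf$ along the leaf. Choose $(v,y',\zeta)$ on $Y$ in the same way. Take a one-parameter family of leaves whose velocity is not in $\ker\theta$. Differentiating $f=0$ along it gives
\[
 f_u\,\dot u(z)+f_v\,\dot v(\zeta)=0,\qquad \dot u\ne0,
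\]
on the leaf. After dividing $u$ by $\dot u$ and $v$ by $-\dot v$, we have $f_u=f_v=k_0(z,\zeta)$ there. The leaf function is $k_0^m$ times a function of $z$ and a function of $\zeta$.

As $\tau\to0$, the functions $f_\tau=\tau^{-2}f(\tau^2u,\tau x',z;\tau^2v,\tau y',\zeta)$ converge to
\[
 f_0=k_0\,\rho,\qquad \rho=u+v+q .
\]
Here $q$ is a quadratic form in $(x',y')$ with coefficients depending on $(z,\zeta)$, and $q_{x'y'}$ is invertible. The Levi form of $\{\rho=0\}$ is the mixed Hessian $\mathsf Q$ of $q$ with respect to $(x',z)$ and $(y',\zeta)$. It is a limit of forms of rank $r$, so the Schur complement of $q_{x'y'}$ in $\mathsf Q$ vanishes. Therefore
\begin{align*}
 \det\partial_x\partial_y\log f_0
 &=-\rho^{-2}\det\bigl(\rho^{-1}\mathsf Q+\operatorname{diag}(0,\partial_z\partial_\zeta\log k_0)\bigr)\\
 &=-\rho^{-r-2}\det(q_{x'y'})\det(\partial_z\partial_\zeta\log k_0).
\end{align*}
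By the chain rule, $f_\tau^{r+2}\det\partial_x\partial_y\log f_\tau$ is $G$ evaluated at the rescaled point. Letting $\tau\to0$ gives
\[
 G|_{A\times B}=-k_0^{r+2}\det(q_{x'y'})\det(\partial_z\partial_\zeta\log k_0).\qedhere
\]
\end{proof}

\subsection{Degenerate components come from fibrations}

We return to the polar divisor and write $r_i$ for the Levi rank of $D_i$. Clearly $r_i\le n_i-1$. In general a degenerate Levi form gives only a multivalued foliation of $X$. The next lemma uses the diagonal to exclude that possibility.

\begin{lemma}[Components of slices]
\label{lem:slices}
There is an integer $d>0$ such that, for general $x$, every irreducible component of the slice $D_{i,x}\subset Y$ is numerically equivalent to $\overline H_i/d$. As $x$ varies, these components form a family of dimension exactly $n_i$. The same holds with $X$ and $Y$ exchanged.
\end{lemma}

\begin{proof}
Since $D_i$ is irreducible, monodromy permutes the $d$ components of a general slice transitively. They therefore belong to one linear system $|M|$, and $dM=\overline H_i$.

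Choose a generically finite surjection $\nu\colon X'\to X$ from a smooth projective variety, together with a morphism $\sigma\colon X'\to|M|$ that selects a component of $D_{i,\nu(x')}$ for general $x'$. By continuity, the divisor $\sigma(x')$ is contained in $D_{i,\nu(x')}$ for every $x'$. It therefore never contains the point $\overline{\nu(x')}$.

Evaluation at this point is thus an isomorphism of smooth line bundles from $\sigma^*\OO(-1)$ to the pullback of $M$ under $x'\mapsto\overline{\nu(x')}$. Conjugation changes the sign of the first Chern class, so
\[
 d\,\sigma^*c_1(\OO(1))=\nu^*c_1(H_i).
\]
In rational cohomology, the largest nonzero power of the left side has exponent $\dim\sigma(X')$. For the right side that exponent is $n_i$.
\end{proof}

\begin{proposition}[Types of components]
\label{prop:types}
If $r_i=0$, then $n_i=1$. If $n=n_i=3$, then $D_i$ is regular and $a_i\ge3$.
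\end{proposition}

\begin{proof}
If $r_i=0$, the leaves $A\times B$ form a one-parameter family, and the components of a general slice $D_{i,x}$ are among the divisors $B$. Lemma~\ref{lem:slices} gives $n_i=1$.

Now let $n=n_i=3$, so that $r_i\ge1$. By Lemma~\ref{lem:pole}, it suffices to prove regularity when $r_i=1$. Take $f=P_i$, written in rational frames. Fix a general leaf, and a basis $e_0,e_1,e_2$ of the tangent space to the leaf space such that $e_1,e_2$ span the contact plane. The leaves form an algebraic family, so each $e_s$ gives rational normal vector fields $\alpha_s$ on $A$ and $\beta_s$ on $B$.

Put $h=d_xf(\alpha_0)$. This is $wf$ times a rational function on $A$. Write $\theta$ as a multiple of a contact form on the leaf space and differentiate. On the leaf this gives
\[
 c\,h=\ell(\alpha_1,\beta_2)-\ell(\alpha_2,\beta_1)
\]
for a constant $c\ne0$.

For $s=1,2$, the field $\alpha_s$ lies in the line $\ker d_xf/T_A$, and $\beta_s$ lies in the line $\ker d_yf/T_B$. Write $\alpha_s=p_s\alpha$ and $\beta_s=q_s\beta$, where $\alpha,\beta$ are nonzero rational sections and $p_s\in\C(A)$, $q_s\in\C(B)$. Then
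\begin{equation}
 c\,h=\ell(\alpha,\beta)\,(p_1q_2-p_2q_1),
 \label{eq:slopes}
\end{equation}
and $\ell(\alpha,\beta)$ has no horizontal poles.

Suppose that $[p_1:p_2]$ is constant on a general leaf. Then a nonzero combination of $e_1,e_2$ does not move $A$, so the curves $A$ form a family of dimension at most two. For a general such $A$, the curves $B$ paired with it sweep out a surface $E_A$ with $A\times E_A\subset D_i$. The components of general slices $D_{i,x}$ are components of these surfaces. They thus form a family of dimension at most two, contrary to Lemma~\ref{lem:slices}.

So $[p_1:p_2]$ is nonconstant, and by symmetry so is $[q_1:q_2]$. The last factor in \eqref{eq:slopes} then has a horizontal zero. By \eqref{eq:leaf}, so does the leaf function. Hence $D_i$ is regular.
\end{proof}

\section{Irregular components whose leaves are products of curves}
\label{sec:curves}

Irregular components do occur: both polar components of $\Fl_3$ have $r_i=1$ and $a_i=2$. We show that this numerical pattern is the only possible one.

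\begin{proposition}[Irregular components with $\kappa=1$]
\label{prop:curves}
Let $n\in\{2,3\}$, and suppose that $D_1$ is irregular with $r_1=n-2$. Then $n=3$, the polar divisor has exactly two components, $\pi_1$ and $\pi_2$ are distinct fibrations over surfaces, and $-K_X=2(H_1+H_2)$.
\end{proposition}

\subsection{Base points on the fibres}

Assume the hypotheses of the proposition. By Proposition~\ref{prop:types}, $n_1=n-1$. So $D_1$ is pulled back from a divisor $D_1'\subset X_1\times\overline X_1$ with nondegenerate Levi form. The leaves of $D_1$ are the products
\[
 F\times F'=\pi_1^{-1}(p)\times\bar\pi_1^{-1}(q),\qquad (p,q)\in D_1'\text{ general}.
\]
Put $I=\{j:H_j\cdot F>0\}$. This set is nonempty because $L$ is ample. For $j\notin I\cup\{1\}$, the section $P_j$ has no zero on $F\times F'$.

Since $D_1$ is irregular, \eqref{eq:leaf} shows that no $P_j$ with $j\ne1$ has a horizontal zero on $F\times F'$. This excludes $n_j=1$ for $j\in I$: in that case $F$ and $F'$ would cover the curves $X_j$ and $\overline X_j$, and $D_j$ would cut out a horizontal curve. So $r_j\ge1$ for $j\in I$, and $a_j\ge3$ whenever $D_j$ is regular.

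By \eqref{eq:adjunction}, some $D_j$ with $j\in I$ is irregular. This forces $n=3$. By Proposition~\ref{prop:types}, every irregular $D_j$ with $j\in I$ has $n_j=2$ and $r_j=1$.

For $j\in I$, write
\[
 \operatorname{div}(P_j|_{F\times F'})
 =\sum_{z_0\in F}\mu_j(z_0)\,\{z_0\}\times F'
 +\sum_{\zeta_0\in F'}\mu_j'(\zeta_0)\,F\times\{\zeta_0\}.
\]
We call the points that occur the \emph{base points} of $P_j$. Near a general point of $D_1'$, they depend holomorphically on $(p,q)$ and have constant multiplicities. Put
\[
 e(z_0)=\sum_{j\in I}a_j\mu_j(z_0),\qquad
 e'(\zeta_0)=\sum_{j\in I}a_j\mu_j'(\zeta_0).
\]
On each of $F$ and $F'$, the multiplicities of $P_j$ add up to $H_j\cdot F$. So \eqref{eq:adjunction} gives
\begin{equation}
 \sum_{z_0}e(z_0)=\sum_{\zeta_0}e'(\zeta_0)\le2 .
 \label{eq:budget}
\end{equation}
Call a base point \emph{distinguished} if it is a base point of some $P_j$ with $n_j=2$. Both $F$ and $F'$ contain distinguished base points. Every other base point contributes positively to \eqref{eq:budget}.

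\begin{lemma}[Distinguished base points move and are simple]
\label{lem:moving}
Let $j\in I$ with $n_j=2$, and let $z_0$ be a base point of $P_j$. Then $z_0(p,q)$ is nonconstant when $p$ is fixed and $q$ moves in the slice $D'_{1,p}$. Moreover $\mu_j(z_0)=1$. The symmetric statements hold on $F'$.
\end{lemma}

\begin{proof}
Suppose that $z_0$ is constant. Then $D_{j,z_0}$ contains the corresponding fibres $F'$, and hence a component $E$ of a general slice of $D_1$. Since $D_{j,z_0}$ is pulled back from $\overline X_j$, the surface $E$ misses a general fibre of $\bar\pi_j$. By Lemma~\ref{lem:slices}, $H_1$ has degree zero on a general fibre of $\pi_j$. Thus $\pi_1$ and $\pi_j$ have the same general fibres, contrary to $j\in I$.

Consequently $z_0$ fills an open subset of $X$ as $(p,q)$ varies, and we may treat it as a general point. In particular $d\pi_j(T_{z_0}F)\ne0$. The curve $\bar\pi_j(F')$ is a component of the slice of $\{P_j=0\}\subset X_j\times\overline X_j$ over the general point $\pi_j(z_0)$. The Levi form of this divisor is nondegenerate, so the direction of $d_xP_j$ at $\pi_j(z_0)$ varies along that curve. At a general point of the curve it therefore does not annihilate $d\pi_j(T_{z_0}F)$. This says that $\mu_j(z_0)=1$.
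\end{proof}

\subsection{A local inequality}

We will degenerate the kernel at a pair of distinguished base points. The limit has the following form.

\begin{lemma}[The model kernel]
\label{lem:model}
On $\C^3_{(u,z,x)}\times\C^3_{(v,\zeta,y)}$ put $U=z-y$, $V=\zeta-x$ and $t=u+v+xy$. Let
\[
 Q=U^bV^ct^m\prod_l(UV-\sigma_lt)^{d_l},
\]
where the $\sigma_l$ are distinct and nonzero, $m,d_l\ge1$ and $b,c\ge0$. The product may be empty. Put $d=\sum d_l$, and assume $b+d>0$ and $c+d>0$. Then the mixed Hessian of $\log Q$ is generically invertible.
\end{lemma}

\begin{proof}
Put
\[
 \sigma=\frac{UV}t,\qquad h=\sum_l\frac{d_l\sigma}{\sigma-\sigma_l},\qquad \psi=\sigma\frac{dh}{d\sigma},
\]
\[
 g_0=m+d-h,\qquad g_1=b+h,\qquad g_2=c+h .
\]
Evaluate the mixed Hessian at $x=y=0$. Multiply its rows by $t,U,V$ and its columns by $t,V,U$. The result is
\[
 \begin{pmatrix}
 \psi-g_0&-\psi&\psi\\
 -\psi&\psi&g_1-\psi\\
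 \psi&g_2-\psi&\psi+\sigma g_0
 \end{pmatrix},
\]
whose determinant is
\[
 J(\sigma)=g_0g_1g_2-\psi\,(g_1g_2+g_0g_1+g_0g_2+\sigma g_0^2).
\]
If some $\sigma_l\ne1$, then $J$ has a pole of order four at $\sigma_l$, with leading part $-(\sigma_l-1)\psi h^2$. Otherwise $h=d\sigma/(\sigma-1)$, and
\[
 J(\infty)=m(b+d)(c+d)+dm^2>0.\qedhere
\]
\end{proof}

The rescaling in the next proof is similar to the one Lee applies to the Einstein equation \cite[Section~2.2]{Lee26}.

\begin{lemma}[Local inequality]
\label{lem:local}
If $z_0\in F$ and $\zeta_0\in F'$ are distinguished, then
\[
 e(z_0)+e'(\zeta_0)\ge8-2a_1 .
\]
\end{lemma}

\begin{proof}
Choose fibre coordinates $z$ and $\zeta$ near the two base points. Extend the functions $z_0$ and $\zeta_0$ from $D_1'$ to a neighborhood in $X_1\times\overline X_1$. Put
\[
 \widetilde U=z-z_0,\qquad \widetilde V=\zeta-\zeta_0,\qquad \tilde t=P_1 .
\]
These functions are part of a coordinate system, and they cut out a smooth threefold $\Sigma$. For $j\in I$,
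\begin{equation}
 P_j\equiv(\text{unit})\,\widetilde U^{\mu_j}\widetilde V^{\mu_j'}\pmod{\tilde t},
 \qquad \mu_j=\mu_j(z_0),\quad\mu'_j=\mu_j'(\zeta_0).
 \label{eq:mod}
\end{equation}
Let $w_j$ be the weighted order of $P_j$ along $\Sigma$ when $\widetilde U,\widetilde V,\tilde t$ have weights $1,1,2$. Then $w_1=2$, and $w_j=0$ for $j\notin I\cup\{1\}$. We claim that
\begin{equation}
 \sum_ja_jw_j=8 .
 \label{eq:eight}
\end{equation}

Perturb the weights to $1+\varepsilon,\,1-\varepsilon,\,2$, with $\varepsilon>0$ small and irrational. The order of $P_j$ becomes a number $w_j^\varepsilon\in w_j+\varepsilon\mathbb Z$. Its terms of lowest weight involve finitely many monomials in $\widetilde U,\widetilde V,\tilde t$, whose coefficients are functions on $\Sigma$. Work at a general point of $\Sigma$, where none of these coefficients vanishes.

Since $D_1'$ has nondegenerate Levi form, there are centered coordinates $(u,x)$ on $X_1$ and $(v,y)$ on $\overline X_1$ with
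\[
 \tilde t=u+v+xy+O(3).
\]
Here $u,v$ have weight two and $x,y$ have weight one. By Lemma~\ref{lem:moving}, the coefficient of $y$ in $z_0$ and the coefficient of $x$ in $\zeta_0$ are nonzero. Replace $z$ by an affine function of $z,x$, replace $\zeta$ by an affine function of $\zeta,y$, and multiply $\widetilde U,\widetilde V$ by constants. We can then arrange that
\[
 \widetilde U=z-y+O(2),\qquad \widetilde V=\zeta-x+O(2).
\]
Now give $z,y$ weight $1+\varepsilon$, give $\zeta,x$ weight $1-\varepsilon$, and give $u,v$ weight $2$. The six weights add up to $8$. The initial forms of $\widetilde U,\widetilde V,\tilde t$ are the polynomials $U,V,t$ of Lemma~\ref{lem:model}, which are algebraically independent. So the initial form $\ini P_j$ is a polynomial in $U,V,t$ of weight $w_j^\varepsilon$. As $\varepsilon$ is irrational, it is a power of $U$ or of $V$ times a binary form in $UV$ and $t$.

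Thus $Q=\ini P$ is, up to a constant, of the shape in Lemma~\ref{lem:model}, with $m\ge m_1\ge1$. Because $z_0$ is distinguished, some $j$ has $\mu_j=1$ and $\mu_j'\le1$. By \eqref{eq:mod}, $\ini P_j$ is then proportional to $U$, or to $UV-\sigma t$ for some $\sigma\in\C$. Hence $b+d>0$, and likewise $c+d>0$. So the mixed Hessian of $\log Q$ is generically invertible.

Let $\delta_\tau$, for $\tau>0$, be the dilation with these six weights. The mixed Hessian determinant of $\log(P\circ\delta_\tau)$ converges to that of $\log Q$ as $\tau\to0$. By GEC and the chain rule, at a general point it also equals
\[
 \tau^8(\det\Omega)\circ\delta_\tau
 =\tau^{\,8-\sum a_jw_j^\varepsilon}\Bigl(C\prod_j(\ini P_j)^{-a_j}+o(1)\Bigr),\qquad C\ne0 .
\]
Therefore $\sum a_jw_j^\varepsilon=8$. Irrationality of $\varepsilon$ gives \eqref{eq:eight}.

For $j\in I$, equation \eqref{eq:mod} shows that $w_j\le\mu_j+\mu_j'$, with equality when $\mu_j,\mu_j'\le1$. If $n_j=2$, equality holds by Lemma~\ref{lem:moving}. If $n_j=3$, then $a_j>0$. In both cases $a_jw_j\le a_j(\mu_j+\mu_j')$. Substituting in \eqref{eq:eight} proves the lemma.
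\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
We have already seen that $n=3$. By \eqref{eq:budget}, the values of $e$ at the distinguished points of $F$ add up to at most two, so one of them is at most two. The same holds for $e'$. Lemma~\ref{lem:local} gives $4\ge8-2a_1$. Since $D_1$ is irregular, $a_1<3$, and hence $a_1=2$.

This argument applies to every irregular component of Levi rank one. So $a_j\ge2$ for all $j\in I$. By \eqref{eq:adjunction}, $I$ has a single element, say $I=\{2\}$. The component $D_2$ is irregular, with $n_2=2$ and $a_2=2$.

Let $F_2$ be a general fibre of $\pi_2$. Since $\pi_1\ne\pi_2$, we have $H_1\cdot F_2>0$. Applying the same argument to $D_2$ shows that $H_j\cdot F_2=0$ for all $j\ne1$.

Suppose that there is a third component $D_3$. Then $\pi_3$ contracts both $F$ and $F_2$, so $n_3=1$. For a base point $z_0$ of $P_2$, the general slice $D_{2,z_0}$ has a component swept out by the fibres of $\bar\pi_2$ through general points of $F'$. This surface lies in a fibre of $\bar\pi_3$. So the components of general slices of $D_2$ form a one-parameter family, contrary to Lemma~\ref{lem:slices}. Thus $D$ has two components, and \eqref{eq:canonical} gives $-K_X=2(H_1+H_2)$.
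\end{proof}

\section{Completion of the classification}
\label{sec:classification}

On a threefold it remains to treat the components of Levi rank zero, which we call \emph{flat}. By Proposition~\ref{prop:types} they come from fibrations over curves, and their leaves are products of fibres.

\begin{proposition}[Flat components]
\label{prop:flat}
Let $n=3$, and suppose that all nonflat components are regular. Then all flat components are regular.
\end{proposition}

\begin{proof}
Every nonflat component has $a_j\ge3$. Let $D_1$ be flat, with general leaf $A\times B$. Let $\nu$ be the dimension of the image of $X$ in the product of the curves $X_j$ with $D_j$ flat.

\emph{Case $\nu=3$.} Choose flat components $D_2,D_3$ such that $(\pi_1,\pi_2,\pi_3)$ is generically finite. The surfaces $A$ and $B$ are smooth, and we may take the leaf function to be $k=\prod_{j\ne1}P_j^{m_j}|_{A\times B}$. We apply Lemma~\ref{lem:pole} to $k$ on $A\times B$.

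The divisor $D_2$ cuts out a horizontal component $Z$ of Levi rank zero. Its leaves are products $C\times C'$ of components of fibres of $\pi_2|_A$ and $\bar\pi_2|_B$. The maps $\pi_3|_C$ and $\bar\pi_3|_{C'}$ are nonconstant, so $P_3$ has a horizontal zero on $C\times C'$. By \eqref{eq:leaf}, $Z$ is regular. The mixed Hessian determinant of $\log k$ therefore has a pole along $Z$. In particular it is not identically zero, so $D_1$ is regular.

\emph{Case $\nu=2$.} Let $C$ be a component of a general fibre of the map to the product of curves. Then $H_j\cdot C=0$ for every flat $D_j$. Since $L\cdot C>0$, we get $\sum a_jH_j\cdot C\ge3$. This contradicts \eqref{eq:adjunction}.

\emph{Case $\nu=1$.} All flat components define the same fibration $\pi_1$, and
\[
 -K_A=\sum_{D_j\text{ nonflat}}a_jH_j|_A .
\]
The bundles in this sum are nef and numerically nontrivial, and their sum is ample. So $A$ is a del Pezzo surface on which every curve has anticanonical degree at least three. Hence $A\simeq\PP^2$. There is exactly one nonflat component, say $D_2$, and it has $a_2=3$, $r_2=1$ and $H_2|_A=\OO(1)$.

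Near general points $x\in X_1$ and $y\in\overline X_1$, trivialize the two families of planes and write
\[
 P_2=\xi^{\mathsf T}h(x,y)\,\eta ,
\]
where $\xi,\eta$ are homogeneous fibre coordinates. The $3\times3$ matrix $h$ is invertible at $y=\bar x$, because $P_2$ has no zero on $\Delta$. It is therefore generically invertible.

We show that $n_2=2$. The Levi form of $D_2$ is already nonzero on the fibre directions. Since it has rank one, its kernels are transverse to the fibres. A leaf of $D_2$ is thus locally the product of two sections $[\xi(x)]$ and $[\eta(y)]$. On a leaf, the direction of the differential of $P_2$ along $X$ is independent of $y$. Restricting it to the fibre over $x$ shows that $[h(x,y)\eta(y)]$ is independent of $y$.

Such a section $[\eta(y)]$ passes through a general point of $Y$. Hence the class of $h(x,y)h(x_0,y)^{-1}$ in $\operatorname{PGL}_3$ is independent of $y$; call it $\gamma(x)$. A component of the slice of $D_2$ at $(x,[\xi])$ is then determined by the point $[\xi^{\mathsf T}\gamma(x)]\in\PP^2$. Lemma~\ref{lem:slices} gives $n_2=2$.

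Now $\pi_2|_A\colon\PP^2\to X_2$ is finite of degree one, so it is an isomorphism. Thus $P_2$ is a bilinear form on $X_2\times\overline X_2\simeq\PP^2\times\PP^2$. It is nondegenerate because it has no zero on the diagonal. The leaf function of $D_1$ is a constant times a power of this form, so $D_1$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose first that every polar component is regular. By GEC and Lemma~\ref{lem:pole}, $\Omega^{-1}$ is holomorphic outside a subset of codimension two. It therefore extends to an element of
\[
 H^0(X\times Y,T_X\boxtimes T_Y)=H^0(X,T_X)\otimes H^0(Y,T_Y).
\]
This tensor is nondegenerate at each point $(x,\bar x)$. So global vector fields span $T_xX$ for every $x$.

Otherwise, Proposition~\ref{prop:flat} shows that some irregular component has $\kappa=1$, and Proposition~\ref{prop:curves} applies. The bundle $H_1+H_2$ is ample, because $m_1H_1+m_2H_2$ is ample and both $H_i$ are nef. So $X$ is a Fano threefold of Picard number at least two whose canonical class is divisible by two. By the classification of del Pezzo threefolds \cite[Theorem~3.3.1]{IP99}, $X$ is $\Fl_3$, $(\PP^1)^3$, or the blowup of $\PP^3$ at a point. The last has only one fibration over a surface, so it is excluded. The other two have globally generated tangent bundle.

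In both cases $X$ is a homogeneous projective manifold with $b_1=0$. It is a flag manifold by the Borel--Remmert theorem \cite{BR62}.
\end{proof}

\section{The all-dimensional application}
\label{sec:global}

We now prove Theorem~\ref{thm:B}. We apply Theorem~\ref{thm:A} to fixed loci, deduce that $T_X$ is nef, and then identify the metric and the immersion.

By Hulin's theorem \cite{Hul00}, $\lambda>0$, so $X$ is Fano. By Matsushima's theorem \cite{Mat57}, the identity component $G_\omega$ of the holomorphic isometry group is a maximal compact subgroup of the reductive group $\Aut^0(X)$. Conjugating $T$ does not affect the hypothesis on weights, so we may assume that $T\subset G_\omega$. The action extends to an algebraic action of the complexified torus $T_\C$.

\subsection{Fixed loci and nefness}

\begin{lemma}[Fixed loci]
\label{lem:fixed}
Let $S\subset T$ be a subtorus of codimension at most two, and let $W$ be a component of $X^S$. Then $T_W$ is globally generated.
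\end{lemma}

\begin{proof}
By Borel's fixed point theorem, $W$ contains a $T$-fixed point. The weights of $T_W$ there are the isotropy weights that vanish on $\operatorname{Lie}(S)$. They lie in a plane, so $\dim W\le3$. If $\dim W>0$, then $W$ satisfies GEC by Proposition~\ref{prop:basic}. To apply Theorem~\ref{thm:A}, it remains to check that $b_1(W)=0$.

The action is effective, so at each fixed point there are two independent weights. The plane they span also contains all the zero weights. Hence every component of $X^T$ has dimension at most one. By Proposition~\ref{prop:basic}, each such component is a point or $\PP^1$.

Take a general one-parameter subgroup of $T_\C$. The open Bia\l ynicki-Birula cell of $W$ \cite{Bia73} is an affine-space bundle over one of these components. So $W$ is rational, and $b_1(W)=0$.
\end{proof}

\begin{proposition}[Nefness]
\label{prop:nef}
The tangent bundle of $X$ is nef.
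\end{proposition}

\begin{proof}
Let $C\subset X$ be an irreducible $T_\C$-invariant curve. Some subtorus $T_1\subset T$ of codimension at most one acts trivially on $C$. Decompose
\[
 T_X|_C=\bigoplus_\chi E_\chi
\]
into eigenbundles for the characters $\chi$ of $T_1$.

The identity component $S$ of $\ker\chi$ has codimension at most two in $T$. Let $W$ be the component of $X^S$ containing $C$. Then $T_W|_C$ is the $S$-fixed part of $T_X|_C$, so it has $E_\chi$ as a direct summand. By Lemma~\ref{lem:fixed}, $E_\chi$ is globally generated. Hence so is $T_X|_C$.

Now take any curve in the projective bundle $\PP(T_X)$ of one-dimensional quotients. Apply Borel's theorem to the closure of its $T_\C$-orbit in the Chow variety. This shows that the curve is algebraically equivalent to an effective cycle with $T_\C$-invariant components. Each component lies over a point or over an invariant curve of $X$. So the tautological line bundle has nonnegative degree on each of them.
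\end{proof}

\subsection{The metric and the immersion}

We use the following theorem of Jiang and Li.

\begin{theorem}[{\cite[Corollary~37.2]{JL26}}]
\label{thm:CP}
A smooth complex Fano variety with nef tangent bundle is a rational homogeneous space.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:nef} and Theorem~\ref{thm:CP}, $X$ is a flag manifold. Every maximal compact subgroup of $\Aut^0(X)$ then acts transitively. In particular $G_\omega$ does, so $\omega$ is homogeneous.

The ample bundle $L$ is very ample, and a finite cover of $G_\omega$ acts on it. An invariant inner product on $H^0(X,L)$ defines an embedding $\iota$ that induces an invariant form $\omega_0$ in the class of $\omega$. Write $\omega-\omega_0=i\partial\bar\partial\phi$. Averaging over $G_\omega$ replaces $\phi$ by a constant, so $\omega=\omega_0$. Thus $\varphi$ and $\iota$ are full K\"ahler immersions of the same metric. They differ by a unitary transformation, by Calabi's rigidity theorem \cite{Cal53}.
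\end{proof}

\section{Complexity one and the local classification}
\label{sec:one}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Suppose that $X$ carries a projectively induced K\"ahler--Einstein metric. We may assume that the immersion is full.

If $n\le2$, then $X$ is Fano, so $b_1(X)=0$. Theorem~\ref{thm:A} shows that $X$ is a flag manifold, and the metric is homogeneous as in the proof of Theorem~\ref{thm:B}.

If $n\ge3$, the $n$ weights at a fixed point span a space of dimension at least $n-1$. If four of them lay in a plane, the span would have dimension at most $n-2$. So Theorem~\ref{thm:B} applies.

Write $\Aut^0(X)=\prod G_j$ with $G_j$ simple of rank $l_j$, and write $X=\prod Z_j$ accordingly. The numbers $\dim Z_j-l_j$ are nonnegative, and their sum is at most one. The number is zero when $Z_j$ is a projective space.

For any other flag manifold of a simple group of rank $l$, the root tables give $l\ge2$ and dimension at least $\max(l+1,\,2l-2)$. So at most one factor is not a projective space, and that factor has $l\le3$ and dimension $l+1$. For $l=2$ it is $\Fl_3$ or $Q^3$. For $l=3$ it is $Q^4$. This proves \eqref{eq:list}.

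Conversely, the equivariant anticanonical embedding of a flag manifold induces its invariant K\"ahler--Einstein metric \cite{Tak78}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Salis proves the following \cite[Theorem~1.1 and Corollary~6.3]{Sal26}. Suppose that a projectively induced K\"ahler--Einstein germ has a nonzero real holomorphic Killing field. Then it is a germ of a compact connected projectively induced K\"ahler--Einstein manifold $X$, and all its real holomorphic Killing fields extend to $X$.

Our $n-1$ extended fields commute, by analyticity. The closure of the group they generate in the compact isometry group is a torus of dimension at least $n-1$. It acts effectively and holomorphically on $X$, so Corollary~\ref{cor:C} applies.
\end{proof}

\section{Further comparisons, limitations, and open problems}
\label{sec:scope}

\subsection{Comparison with earlier work}

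The idea of weakening the Einstein equation to a hereditary condition is due to Di Scala and Sombra \cite{DS25}. The plan of classifying that condition in low dimension and then passing to all dimensions is Huang's \cite{Hua26}. On a toric surface, the $a_i$ are his defects, and intersecting \eqref{eq:canonical} with a boundary curve gives his edge identity. The new ingredients are Lemma~\ref{lem:slices} and the inequality of Section~\ref{sec:curves}, which control the pole orders without a Newton polygon.

Lee \cite{Lee26} also works on $X\times\overline X$. He characterizes homogeneity in every dimension by an equality for weighted orders of vanishing, and he verifies this equality for threefolds. His criterion uses the Einstein equation, through a sharp Poincar\'e inequality, so it does not apply to our fixed loci. For Einstein metrics, Theorem~\ref{thm:A} together with the theorems of Hulin and Matsushima gives a different proof of his threefold theorem and of the surface theorem of \cite{CL26}.

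\subsection{Limitations and open problems}

Theorem~\ref{thm:A} and Proposition~\ref{prop:nef} use only classical results. The step from nefness to homogeneity relies on the recent preprint \cite{JL26}. Corollary~\ref{cor:D} relies in addition on the preprint \cite{Sal26}.

The homogeneity conjecture without symmetry remains open for $n\ge4$. The following problems seem closest to the present method.
\begin{enumerate}
\item Extend Theorem~\ref{thm:A} to dimension four. This would give rigidity in complexity two. A new case appears: a component with $n_i=4$ and Levi rank two. The last factor in \eqref{eq:slopes} is then replaced by a $2\times2$ determinant, which can vary with both factors of the leaf and still have no horizontal zero.
\item Decide whether GEC implies $a_i\ge2$ in every dimension. By \eqref{eq:canonical}, this would make $X$ a Fano manifold of pseudoindex at least two.
\item Prove Corollary~\ref{cor:C} for metrics of constant scalar curvature in an arbitrary K\"ahler class. The proof of Proposition~\ref{prop:basic}(1) does not cover such metrics.
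\end{enumerate}

\begin{thebibliography}{Hua26}

\bibitem[Bia73]{Bia73}
A.~Bia\l ynicki-Birula, Some theorems on actions of algebraic groups, \emph{Ann. of Math.} 98 (1973), 480--497.

\bibitem[BR62]{BR62}
A.~Borel and R.~Remmert, \"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten, \emph{Math. Ann.} 145 (1962), 429--439.

\bibitem[Cal53]{Cal53}
E.~Calabi, Isometric imbedding of complex manifolds, \emph{Ann. of Math.} 58 (1953), 1--23.

\bibitem[Che67]{Che67}
S.-S.~Chern, Einstein hypersurfaces in a K\"ahlerian manifold of constant holomorphic curvature, \emph{J. Differential Geom.} 1 (1967), 21--31.

\bibitem[CL26]{CL26}
M.~Caib\u{a}r and A.~Loi, Projectively induced K\"ahler--Einstein surfaces, arXiv:2609.22832.

\bibitem[DS25]{DS25}
A.~J. Di Scala and M.~Sombra, K\"ahler--Einstein toric submanifolds of the projective space, preprint, 2025.

\bibitem[Fre74]{Fre74}
M.~Freeman, Local complex foliation of real submanifolds, \emph{Math. Ann.} 209 (1974), 1--30.

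\bibitem[Han75]{Han75}
J.~Hano, Einstein complete intersections in complex projective space, \emph{Math. Ann.} 216 (1975), 197--208.

\bibitem[Hua26]{Hua26}
S.~Huang, Generalized Einstein Laurent polynomials, toric K\"ahler--Einstein rigidity, and finite exponential families, arXiv preprint, September 2026.

\bibitem[Hul96]{Hul96}
D.~Hulin, Sous-vari\'et\'es complexes d'Einstein de l'espace projectif, \emph{Bull. Soc. Math. France} 124 (1996), 277--298.

\bibitem[Hul00]{Hul00}
D.~Hulin, K\"ahler--Einstein metrics and projective embeddings, \emph{J. Geom. Anal.} 10 (2000), 525--528.

\bibitem[IP99]{IP99}
V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano Varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[JL26]{JL26}
T.~Jiang and J.~Li, Homogeneity of convex rationally connected varieties, arXiv:2612.40929.

\bibitem[Lee26]{Lee26}
C.-H.~Lee, Projectively induced K\"ahler--Einstein metrics on compact threefolds, arXiv:2612.40889.

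\bibitem[LZ18]{LZ18}
A.~Loi and M.~Zedda, \emph{K\"ahler Immersions of K\"ahler Manifolds into Complex Space Forms}, Springer, 2018.

\bibitem[Mat57]{Mat57}
Y.~Matsushima, Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne, \emph{Nagoya Math. J.} 11 (1957), 145--150.

\bibitem[MS26]{MS26}
G.~Manno and F.~Salis, $\mathbb T^n$-invariant K\"ahler--Einstein manifolds immersed in complex projective spaces, preprint 2024, published version 2026.

\bibitem[Sal26]{Sal26}
F.~Salis, A local symmetry forces positivity for projectively induced K\"ahler--Einstein metrics, arXiv:2611.27345.

\bibitem[Tak78]{Tak78}
M.~Takeuchi, Homogeneous K\"ahler submanifolds in complex projective spaces, \emph{Japan. J. Math.} 4 (1978), 171--219.

\bibitem[Tsu86]{Tsu86}
K.~Tsukada, Einstein K\"ahler submanifolds with codimension two in a complex space form, \emph{Math. Ann.} 274 (1986), 503--516.

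\end{thebibliography}

\end{document}
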